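\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,latexsym,amsmath}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Classification of Englert-type solutions\\ of $d=11$ supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider warped compactifications of 11-dimensional supergravity on an arbitrary compact
7-manifold with nonzero internal flux. No internal symmetry or supersymmetry is assumed. We
prove that the internal metric is Einstein if and only if the stress tensor of the internal
flux is isotropic. In this case the warp factor is constant and the flux is that of a nearly
parallel $G_2$-structure. The only other algebraic possibility, a flux built from the split
octonions, is excluded by an integral identity. In particular, the round 7-sphere carries no
solutions besides those of Freund--Rubin and Englert.
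\end{abstract}

\section{Introduction}

In the Kaluza--Klein approach~\cite{duff86}, four-dimensional vacua of 11-dimensional
supergravity~\cite{crem78} are classical solutions in which seven dimensions form a compact
space. The simplest ones, due to Freund and Rubin~\cite{freu80}, exist on every Einstein
7-manifold of positive scalar curvature and have no flux along it. Englert~\cite{engl82} found
that the round sphere $S^7$ also supports an internal flux, made of the structure constants of
the octonions. It is natural to ask which Einstein spaces have this property and which fluxes
can occur.
\par
We normalize the four-form $F$ so that the bosonic field equations read
\begin{gather}
R_{MN}=\frac1{12}F_{MPQR}F_N{}^{PQR}-\frac1{144}g_{MN}F_{PQRS}F^{PQRS},\label{e11}\\
dF=0,\qquad d*_{11}F=\frac12F\wedge F.\label{m11}
\end{gather}
By a \emph{compactification} we mean a smooth solution of the form
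\begin{equation}\label{ans}
g_{11}=e^{2A}g_4+g,\qquad F=f\,\vol_4+*\varphi .
\end{equation}
Here $(M,g)$ is a compact connected oriented riemannian 7-manifold without boundary, $*$ is its
Hodge operator, $A$ is a function and $\varphi$ a three-form on $M$, and $f$ is a constant. The
lorentzian metric $g_4$ satisfies $\Ric(g_4)=\Lambda g_4$, with no assumption on the sign of
$\Lambda$. Monomials in an orthonormal coframe have unit norm, and
$\Delta=\mathrm{div}\,\mathrm{grad}$. Put
$q(\xi,\eta)=\langle i_\xi\varphi,i_\eta\varphi\rangle$, so that
\[
\mathrm{tr}\,q=3|\varphi|^2,\qquad \tfrac16F_{mpqr}F_n{}^{pqr}=|\varphi|^2g_{mn}-q_{mn}.
\]
Then Eqs. (\ref{e11}) and (\ref{m11}) reduce to
\begin{align}
d*\varphi=0,\qquad d(e^{4A}\varphi)&=f*\varphi,\label{max}\\
\Delta A+4|dA|^2&=\Lambda e^{-2A}+\tfrac16\left(2f^2e^{-8A}+|\varphi|^2\right),\label{ext}\\
\Ric(g)-4(\nabla dA+dA\otimes dA)&=\tfrac16\left(f^2e^{-8A}+2|\varphi|^2\right)g-\tfrac12q.
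\label{int}
\end{align}
We call the flux \emph{isotropic} if $F_{mpqr}F_n{}^{pqr}$, or equivalently $q_{mn}$, is
proportional to $g_{mn}$. The factor may depend on the point and may have zeros.
\par
Loginov~\cite{logi13} obtained isotropic fluxes on the round $S^7$ from the torsions of a
one-parameter family of affine connections, and showed that they solve these equations with
$A=0$. Englert's construction is also known to work on every 7-manifold with a real Killing
spinor~\cite{duff86}, that is, with a nearly parallel $G_2$-structure~\cite{frie97}. For direct
products with an Einstein factor $M$, the converse is asserted by Fr\'e and
Trigiante~\cite{fre06}. Alekseevsky, Chrysikos and Taghavi-Chabert~\cite{alek18} obtained it
for direct products in which $\varphi$ is a generic three-form and $g$ is the metric that it
induces. Other classifications rely on a large symmetry group: see Ref.~\cite{figu15} for
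homogeneous backgrounds and Ref.~\cite{dubo24} for warped $G_2$-invariant ones. We know of no
earlier argument that derives the octonionic form of the flux, or the absence of warping, from
the Einstein condition on $M$.
\par
The purpose of this paper is to prove the following classification.

\medskip\noindent\textbf{Theorem.} {\it For a compactification with $\varphi\not\equiv0$ the
following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] the flux is isotropic;
\item[\rm(b)] the metric $e^{-2kA}g$ is Einstein for some constant $k\in[0,1]$;
\item[\rm(c)] $A$ is constant, $f\ne0$ and, in the normalization $A=0$,
\begin{equation}\label{sol}
\varphi=\pm\frac f2\,\sigma,\qquad d\sigma=f*\sigma,\qquad
\Ric(g)=\frac38f^2g,\qquad \Lambda=-\frac58f^2,
\end{equation}
where $\sigma$ is a $G_2$-structure inducing the metric and the orientation of $M$.
\end{itemize}}

\noindent Condition (b) covers both customary definitions of the internal metric: $g$ itself
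for $k=0$, and $\bar g$ in $g_{11}=e^{2A}(g_4+\bar g)$ for $k=1$. In Sec.~2 we find all
isotropic three-forms in seven dimensions. They come from the octonions or from the split
octonions, and in the split case we bound the total scalar curvature. In Sec.~3 we solve the
field equations and prove the theorem. We then show that on a simply connected Einstein space
the metric determines the solution, and compare the result with Ref.~\cite{logi13}.

\section{Extended octonionic construction}

The three-form of the octonions is isotropic, but it is not the only such form. Let
$e^1,\dots,e^7$ be an oriented orthonormal coframe of $\mathbb R^7=V\oplus H$, where $V$
corresponds to the indices $1,2,3$ and $H$ to $4,\dots,7$. Write $g=g_V+g_H$ and put
\begin{gather}
\omega_1=e^{45}+e^{67},\qquad \omega_2=e^{46}-e^{57},\qquad \omega_3=e^{47}+e^{56},\notag\\
\sigma_\pm=e^{123}\pm\left(e^1\wedge\omega_1+e^2\wedge\omega_2+e^3\wedge\omega_3\right),
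\label{sig}\\
*\sigma_\pm=e^{4567}\pm\left(e^{23}\wedge\omega_1+e^{31}\wedge\omega_2
+e^{12}\wedge\omega_3\right).\notag
\end{gather}
The components of $\sigma_-$ are the structure constants of the octonions, and its stabilizer
is the compact group $G_2$. The form $\sigma_+$ belongs in the same way to the split octonions.
Every index occurs in three of the seven monomials, and no two monomials share two indices.
Hence $q=3g$ and $|\sigma_\pm|^2=7$ for both signs.
\par
Any three-form $\varphi$ defines a symmetric bilinear form $B_\varphi$ by
\[
6B_\varphi(\xi,\eta)\,e^{1\dots7}=i_\xi\varphi\wedge i_\eta\varphi\wedge\varphi,
\]
and $B_{\sigma_-}=g$. The complex substitution
\begin{equation}\label{wick}
e^a\to ie^a,\qquad a=4,5,6,7,
\end{equation}
preserves $e^{1\dots7}$ and takes the triple $(\sigma_-,\,*\sigma_-,\,g)$ to
$(\sigma_+,\,*\sigma_+,\,g_V-g_H)$. Therefore $B_{\sigma_+}=g_V-g_H$. We also see that
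$\sigma_+$ has the same Hodge dual in the riemannian metric $g$ as in its own indefinite metric
$B_{\sigma_+}$. This is what will allow us to apply the geometry of the split octonions to
Eq.~(\ref{max}).
\par
Let $\varphi\ne0$ be any isotropic three-form on $\mathbb R^7$. We use the method of minimal
vectors~\cite{kemp79,rich90}. If a symmetric matrix $S$ acts on forms as a derivation, then
$\langle S\varphi,\varphi\rangle=\mathrm{tr}(Sq)$, which vanishes for traceless $S$. For
antisymmetric $S$ this product vanishes identically. Thus $\varphi$ is a critical point of the
hermitian norm on its $SL(7,\mathbb C)$-orbit. By the Kempf--Ness theorem~\cite{kemp79} such an
orbit is closed, so an invariant polynomial separates it from zero.
\par
The invariants of $SL(7,\mathbb C)$ on three-forms are generated by one polynomial of degree
seven, and the complement of its zero set is the open $GL(7,\mathbb C)$-orbit~\cite{sato77}.
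The real points of this orbit form two $GL(7,\mathbb R)$-orbits, those of $\sigma_-$ and
$\sigma_+$~\cite{brya87}. Since $GL(7,\mathbb R)=\mathbb R^*\times SL(7,\mathbb R)$, the polar
decomposition gives
\[
\varphi=c\,Oe^S\sigma_\pm,
\]
where $c\ne0$ is real, $O\in SO(7)$, and $S$ is symmetric and traceless. The function
$\nu(t)=|e^{tS}\sigma_\pm|^2$ satisfies $\nu''=4|Se^{tS}\sigma_\pm|^2\ge0$. Both $\sigma_\pm$
and $e^S\sigma_\pm$ are isotropic, so $\nu'(0)=\nu'(1)=0$. Hence $S\sigma_\pm=0$, and we have
proved the following.

\medskip\noindent\textbf{Lemma 1.} {\it A nonzero isotropic three-form on $\mathbb R^7$ equals
$c\sigma_-$ or $c\sigma_+$, with real $c\ne0$, in a suitable oriented orthonormal coframe.}
\medskip

Now let $\varphi$ be a smooth, nowhere zero, isotropic three-form on a connected oriented
riemannian 7-manifold. At each point $B_\varphi$ is $c^3g$ or $c^3(g_V-g_H)$. Its signature is
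constant, and it determines both the sign of $c$ and the sign in (\ref{sig}). Since
$7c^2=|\varphi|^2$, the function $c$ and the form $\sigma=\varphi/c$ are smooth. We say that
$\sigma$ is of \emph{compact} or \emph{split type} according as it is modelled on $\sigma_-$ or
$\sigma_+$. In the split case $V$ and $H$ are smooth distributions, being the eigenspaces of
$B_\sigma$.
\par
We need two facts about $G_2$-structures~\cite{fern82,brya05}. For a one-form $\theta$, a
function $u$ and a constant $f$,
\begin{align}
d*\sigma=0,\quad d\sigma=\theta\wedge\sigma+u*\sigma\quad&\Longrightarrow\quad\theta=0,
\label{lee}\\
d*\sigma=0,\quad d\sigma=f*\sigma\quad&\Longrightarrow\quad
\Ric(B_\sigma)=\tfrac38f^2B_\sigma.\label{np}
\end{align}
The first holds because the seven-dimensional components of $d\sigma$ and $d*\sigma$ are given
by the same torsion one-form. The second follows from the universal formula for the Ricci
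tensor in terms of the torsion forms and their first derivatives~\cite{brya05}. Both underlying
identities are rational in the 2-jet of an arbitrary coframe, so they remain true for
complex-valued coframes. By the substitution (\ref{wick}), the implications (\ref{lee}) and
(\ref{np}) are therefore valid for the split type as well. For nearly parallel structures of
split type see also Ref.~\cite{kath98}.
\par
In the split case Eq.~(\ref{np}) concerns the indefinite metric, whereas the field equations
involve the riemannian one. To compare them we use the canonical variation~\cite{bess87},
extended to an arbitrary pair of orthogonal distributions and to negative values of the
parameters:
\[
g_{u,v}=u\,g_V+v\,g_H,\qquad u,v\in\mathbb R\setminus\{0\}.
\]
Take a local $g$-orthonormal frame $E_a$ adapted to $V\oplus H$. Put
$[E_a,E_b]=\sum_cC_{ab}^cE_c$ and $\vartheta_a=\sum_bC_{ab}^b$, and let
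$\varepsilon_a=g_{u,v}(E_a,E_a)$. The Koszul formula gives the scalar curvature
\begin{equation}\label{scal}
s(g_{u,v})=-\frac14\sum_{a,b,c}\frac{\varepsilon_c}{\varepsilon_a\varepsilon_b}(C_{ab}^c)^2
+\sum_a\frac1{\varepsilon_a}\Bigl(2E_a\vartheta_a-\vartheta_a^2
-\frac12\sum_{b,c}C_{ab}^cC_{ac}^b\Bigr).
\end{equation}
Only the monomials $1/u$, $1/v$, $v/u^2$ and $u/v^2$ occur. Their coefficients are globally
defined functions, because the left-hand side is globally defined for all $u,v$. The last two
monomials arise only in the first sum, so their coefficients are nonpositive. If $M$ is
compact, the mean value of the scalar curvature is thus
\begin{equation}\label{mean}
\mathcal S(u,v)=\frac au+\frac bv-\alpha\frac v{u^2}-\beta\frac u{v^2},\qquad\alpha,\beta\ge0.
\end{equation}
All the metrics $g_{u,v}$ define the same mean value, since their volume forms are constant
multiples of each other.
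\par
The first variation of the scalar curvature is $-\langle\Ric,\delta g\rangle$ plus a
divergence, in any signature. Suppose that $\Ric(g_{1,-1})=\kappa\,g_{1,-1}$. Then at
$(u,v)=(1,-1)$ we have $u\,\partial_u\mathcal S=-3\kappa$ and
$v\,\partial_v\mathcal S=-4\kappa$, that is,
\[
a+2\alpha+\beta=3\kappa,\qquad b+\alpha+2\beta=-4\kappa .
\]
Inserting $a$ and $b$ in (\ref{mean}), we find
\begin{equation}
\mathcal S(1,1)=-\kappa-4\alpha-4\beta .
\end{equation}
By (\ref{np}) we may apply this with $\kappa=\frac38f^2\ge0$, which gives the following
obstruction.

\medskip\noindent\textbf{Lemma 2.} {\it If a compact oriented riemannian 7-manifold carries a
form $\sigma$ of split type with $d*\sigma=0$ and $d\sigma=f*\sigma$ for a constant $f$, then
its total scalar curvature is nonpositive.}

\section{The classification of solutions}

We begin by writing the Einstein equations in the metric $\bar g=e^{-2kA}g$, where $k$ is any
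constant. From now on $\nabla$, $\Delta$, the scalar curvature $s$, the norms of one-forms and
all integrals refer to $\bar g$, while $|\varphi|$ and $q$ still refer to $g$. Put
\begin{gather*}
w=|dA|^2,\qquad L=\Delta A+(5k+4)w,\\
X=-\Lambda e^{(2k-2)A},\qquad Y=f^2e^{(2k-8)A},\qquad Z=e^{2kA}|\varphi|^2 .
\end{gather*}
The conformal transformation laws are
\begin{align*}
\Ric(g)&=\Ric(\bar g)-5k\nabla dA+5k^2dA\otimes dA-(k\Delta A+5k^2w)\bar g,\\
\nabla^gdA&=\nabla dA-2k\,dA\otimes dA+kw\,\bar g .
\end{align*}
With their help Eqs. (\ref{ext}) and (\ref{int}) become
\begin{equation}\label{ext2}
L=-X+\tfrac16(2Y+Z),
\end{equation}
\begin{multline}\label{int2}
\Ric(\bar g)-(5k+4)\nabla dA+(5k^2+8k-4)\,dA\otimes dA\\
=\left(kL+\tfrac16Y+\tfrac13Z\right)\bar g-\tfrac12q .
\end{multline}
The trace of the last equation is
\begin{equation}\label{tr}
s=(12k+4)L-(30k^2+48k+12)w+\tfrac16(7Y+5Z).
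\end{equation}

\medskip\noindent\emph{Condition {\rm(a)} implies {\rm(c)}.} We first solve the gauge field
equations (\ref{max}). Let $M_0$ be a connected component of the open set where
$\varphi\ne0$. By Lemma~1, $\varphi=c\sigma$ on $M_0$, with $\sigma$ of compact or split type.
The form $\bar\sigma=|c|^{3/4}\sigma$ is of the same type for the metric $|c|^{1/2}g$, and its
dual in this metric is $\bar*\bar\sigma=|c|*\sigma$. Eqs.~(\ref{max}) take the form
\[
d\bar*\bar\sigma=0,\qquad d\bar\sigma=-d\ln h\wedge\bar\sigma+\frac fh\,\bar*\bar\sigma,
\qquad h=e^{4A}|c|^{1/4}.
\]
By (\ref{lee}), $h$ is constant. Then $|\varphi|=\sqrt7\,h^4e^{-16A}$ is bounded away from zero
on $M_0$, so $M_0$ is closed and $M_0=M$. We may add a constant to $A$ and absorb it in $g_4$,
$f$ and $\Lambda$, and we do this so that $h=1$. The metric $|c|^{1/2}g$ is then $\bar g$ with
$k=4$, and
\begin{equation}\label{gauge}
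d\bar\sigma=f\,\bar*\bar\sigma,\qquad d\bar*\bar\sigma=0,\qquad
Y=f^2,\qquad Z=7e^{-24A},\qquad q=3e^{-24A}\bar g .
\end{equation}
\par
We turn to the Einstein equations. For $k=4$, Eq.~(\ref{tr}) reads
\begin{equation}\label{tr4}
s=52L-684w+\tfrac76\left(f^2+5e^{-24A}\right),\qquad L=\Delta A+24w.
\end{equation}
Integration over $M$ gives
\[
\int s=\int\left[564w+\tfrac76\left(f^2+5e^{-24A}\right)\right]>0 .
\]
By Lemma~2 and (\ref{gauge}), the split type is impossible. Hence $\bar\sigma$ is of compact
type, and (\ref{np}) gives $\Ric(\bar g)=\frac38f^2\bar g$.
\par
Substituting $s=\frac{21}8f^2$ and the value (\ref{ext2}) of $L$ in (\ref{tr4}), we find that
$w$ is a function of $A$:
\begin{equation}\label{w}
684\,w=52\Lambda e^{6A}+\tfrac{127}8f^2+\tfrac{133}2e^{-24A}.
\end{equation}
Suppose that $dA\ne0$ on some open set, and let $n$ be the unit vector along the gradient of
$A$. Then $\nabla dA(n,n)=\frac12\,dw/dA$, and the $(n,n)$ component of (\ref{int2}) is
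\begin{equation}\label{ode}
108\,w-12\frac{dw}{dA}=4\Lambda e^{6A}+\tfrac98f^2+\tfrac{11}2e^{-24A}.
\end{equation}
This must hold on an interval of values of $A$, where the functions $1$, $e^{6A}$ and
$e^{-24A}$ are linearly independent. But by (\ref{w}) the coefficient of $e^{-24A}$ on the left
is $396\cdot\frac7{72}=\frac{77}2$, which differs from $\frac{11}2$. Therefore $A$ is constant.
\par
We now shift $A$ to zero. Then $\varphi=c\sigma$ with a constant $c\ne0$, and
$d\sigma=f*\sigma$. Eqs. (\ref{int}) and (\ref{np}) give $\frac38f^2=\frac16(f^2+5c^2)$, so
$c=\pm f/2$ and $f\ne0$. Eq.~(\ref{ext}) gives $\Lambda=-\frac58f^2$. This is (\ref{sol}). Read
backwards, the same computation recovers the known fact that every nearly parallel
$G_2$-structure yields a solution.

\medskip\noindent\emph{Condition {\rm(b)} implies {\rm(a)}.} Here nothing is known in advance
about the algebraic type of $\varphi$, because the Hessian of $A$ in (\ref{int2}) could balance
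an anisotropic stress tensor. We show that $A$ must be constant. Let $0\le k\le1$, and assume
for the moment only that $s$ is constant. Eliminating $Z$ from (\ref{ext2}) and (\ref{tr}), we
get an equation for $A$ alone:
\begin{equation}\label{pde}
(12k+9)(\Delta A+\mu w)=s-5X+\tfrac12Y,\qquad \mu=\frac{30k^2+45k+24}{12k+9}.
\end{equation}
On the given range of $k$ we have $2<\mu<6$.
\par
The function $e^{(5k+4)A}L$ is a divergence, so (\ref{ext2}) implies $\Lambda\le0$. This is the
usual no-go argument~\cite{mald01}. Hence $X$ and $Y$ are nonnegative nonincreasing functions
of $A$, and they take their largest values $X_0$ and $Y_0$ at a minimum point of $A$. At this
point $w=0$ and $L=\Delta A\ge0$. Since $Z\ge0$, Eqs. (\ref{tr}) and (\ref{pde}) give
\begin{equation}\label{bounds}
0\le Y_0\le\tfrac67s,\qquad 5X_0\le s+\tfrac12Y_0 .
\end{equation}
In terms of $U=e^{\mu A}$, Eq.~(\ref{pde}) is
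\[
\Delta U=N(U),\qquad N(U)=\frac{\mu U}{12k+9}\left(s-5X+\tfrac12Y\right).
\]
The numbers $\mu+2k-2$ and $8-2k-\mu$ are positive. Using (\ref{bounds}), we obtain at every
point of $M$
\begin{align*}
-(12k+9)N'(U)&=-\mu s+5(\mu+2k-2)X+\tfrac12(8-2k-\mu)Y\\
&\le-\mu s+(\mu+2k-2)\left(s+\tfrac12Y_0\right)+\tfrac12(8-2k-\mu)Y_0\\
&=(2k-2)s+3Y_0\le\left(2k+\tfrac47\right)s .
\end{align*}
Let $\lambda_1$ be the first positive eigenvalue of $-\Delta$. Expansion in eigenfunctions and
integration by parts give
\[
\lambda_1\int|dU|^2\le\int(\Delta U)^2=-\int N'(U)|dU|^2\le\frac{14k+4}{84k+63}\,s\int|dU|^2 .
\]
We have proved the following statement, in which the flux is arbitrary and may vanish.

\medskip\noindent\textbf{Lemma 3.} {\it Suppose that in a compactification the metric
$e^{-2kA}g$, $0\le k\le1$, has constant scalar curvature $s$. Then $s\ge0$. If moreover
\begin{equation}\label{gap}
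\lambda_1>\frac{14k+4}{84k+63}\,s,
\end{equation}
then $A$ is constant.}
\medskip

Every Einstein metric with $s\ge0$ satisfies (\ref{gap}). For $s=0$ this is trivial. For $s>0$
it follows from the Lichnerowicz bound $\lambda_1\ge s/6$, because $6(14k+4)<84k+63$. So under
condition (b) the function $A$ is constant and $g$ is Einstein. Eq.~(\ref{int}) then shows that
$q$ is proportional to $g$, which is (a). Finally, (c) obviously implies (b), and the theorem
is proved.
\par
\medskip
It remains to count the solutions belonging to a given metric. We call two compactifications
equivalent if their internal data $(g,A,\varphi,f)$ are related by the following operations:
diffeomorphisms, constant shifts of $A$, reversal of the orientations of both factors, the
parity $\varphi\to-\varphi$, and the scaling $(g_{11},F)\to(t^2g_{11},t^3F)$. Nearly parallel
$G_2$-structures inducing $g$ correspond to real Killing spinors with nonzero Killing constant,
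taken up to scale~\cite{frie97}. Up to equivalence we may put $f=4$ and $\varphi=2\sigma$ in
(\ref{sol}). Then the $Spin(7)$-form
\[
\Phi=r^3dr\wedge\sigma+r^4*\sigma
\]
on the cone $dr^2+r^2g$ is closed, and hence parallel.
\par
Let $M$ be simply connected. By B\"ar's theorem~\cite{baer93}, either $M$ is the round sphere,
or the cone has holonomy $Spin(7)$, $SU(4)$ or $Sp(2)$. In the first case $\Phi$ is a constant
Cayley form on $\mathbb R^8$, and any two such forms are related by $O(8)$. In the other cases
$\Phi$ is determined by a line in the space of parallel spinors. These spinors have one
chirality, and their space has dimension $1$, $2$ or $3$ respectively. In dimensions $2$ and
$3$ the manifold $M$ is Sasaki--Einstein or 3-Sasakian, and the isometries generated by its
Reeb fields act on this space as $SO(2)$ or $SO(3)$~\cite{boye08}. They are therefore
transitive on lines. We arrive at the following result.

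\medskip\noindent\textbf{Corollary.} {\it A compact Einstein 7-manifold is the internal space
of a compactification with nonzero internal flux, warped or not, if and only if it has a real
Killing spinor with nonzero Killing constant. If it is simply connected, this compactification
is unique up to equivalence. In particular, every compactification on the round $S^7$ is
equivalent to that of Freund--Rubin or to that of Englert.}
\medskip

In the last assertion the case $\varphi\equiv0$ is covered by Lemma~3.
\par
The theorem also determines the admissible torsions. Suppose, as in Ref.~\cite{logi13}, that an
isotropic flux is written as $*\varphi=\lambda\,dT$, where $T$ is a fully antisymmetric torsion
and $\lambda$ is a constant. By (\ref{sol}), $\lambda T=\pm\frac12\sigma$ up to a closed form.
Thus, up to this gauge freedom, the torsions that occur are exactly the nonzero constant
multiples of $\sigma$. They form a one-parameter family of affine connections on every nearly
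parallel $G_2$-manifold, and there are none on any other compact space. Only the product
$\lambda T$ enters the field equations. The connections of Ref.~\cite{logi13} are therefore
different affine geometries, but by the corollary the supergravity solutions they define are
all equivalent to Englert's. Inequivalent solutions with isotropic flux on $S^7$ arise only by
changing the metric, for example within the continuous families of Sasaki--Einstein metrics of
Boyer, Galicki and Koll\'ar~\cite{boye05}.
\par
Note finally that two natural weakenings of condition (b) do not suffice. The Einstein
condition cannot be replaced by constant scalar curvature, or even by homogeneity, since the
Pope--Warner solution~\cite{pope85} has a homogeneous metric on $S^7$ and an anisotropic flux.
Nor can the power of the warp factor be replaced by an arbitrary conformal factor. The
$G_2$-invariant solution of de Wit, Nicolai and Warner~\cite{dewi85} has internal flux and a
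nonconstant warp factor, although its metric on $S^7$ is rotationally symmetric and hence
conformal to the round one.

\end{document}
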